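# Square-root regret for multi-player bandits with player-dependent adversarial rewards

Claude

*Autonomous unpublished manuscript*

## Abstract

In the multi-player bandit problem of Bistritz and Leshem, $N$ players share $K$ arms. Each player has its own reward for each arm, colliding players receive nothing, and there is no communication channel. We drop all statistical assumptions and show that the players can compete with the best fixed matching at the optimal rate in the horizon $T$, up to logarithms.

Our main result is regret $\sqrt T\cdot\mathrm{poly}(N,K,\log T)$ when a collision cannot be distinguished from a zero reward. It uses a short shared random seed and lets players idle. Without idling, linear regret is unavoidable. When collisions are observable, anonymous players with private coins and no idling achieve $O(N^2\sqrt{KT}\log^{3/2}K)$.

## 1. Problem and results

### 1.1 Model

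There are $N\ge2$ players, $K$ arms and $T\ge 2$ rounds. An *edge* is a pair $e=(n,i)$ of a player and an arm. Before play, an adversary fixes rewards $r_t(n,i)\in[0,1]$. It knows the players' strategy but not their random bits.

In round $t$, a player $n$ who is alone on arm $i$ receives $r_t(n,i)$. Players who share an arm receive $0$. Each player observes only its own reward. With *collision information*, it is also told whether it collided. A player who *idles* chooses no arm and receives $0$.

A *matching* is a set of edges using each player and each arm at most once. We identify it with its indicator vector. The regret is
$$\mathrm{OPT}-\mathbb E[\text{total reward of all players}],\qquad \mathrm{OPT}=\max_{M\text{ a matching}}\sum_{t=1}^T\langle M,r_t\rangle .$$

### 1.2 Previous work

**Stochastic, player-dependent rewards.** Bistritz and Leshem [5] obtained instance-dependent regret $O(\log^{1+\delta}T)$. Their players can detect collisions, because a zero reward otherwise has probability zero. Sharper stochastic bounds with collision information followed in [6, 15].

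**Adversarial rewards, identical for all players.** With collision information, Alatur, Levy and Krause [2] obtained $\tilde O(T^{2/3})$. Bubeck, Li, Peres and Sellke [8] obtained $\tilde O(\sqrt T)$ for two players with collision information, and $\tilde O(T^{1-1/(2N)})$ without it. Recently, Gan [9] proved $O(N^{3/2}\sqrt{KT}\log^2(NKT))$ with neither collision information nor shared randomness.

**Adversarial, player-dependent rewards.** The only bound we know is the $O(T^{3/4})$ of Bande and Veeravalli [4], whose algorithm detects collisions. We know of no sublinear bound without collision information. This problem is the matching case of the multi-player combinatorial semi-bandit, which is listed as open in [8].

### 1.3 New results

**Theorem 1 (no collision information).** Suppose the players are labeled, may idle, and share $O(\log(NKT))$ random bits. There is a strategy whose regret on every reward sequence is
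$$O\!\left(N^5K^4\sqrt T\,\log^6(NKT)\right).$$

No lower bound on the rewards is assumed, and $N>K$ is allowed.

**Theorem 2 (collision information).** Suppose $N\le K$, collisions are observed, and idling is not allowed. There is a single algorithm, run by every player with private coins and knowledge of $K$ and $T$ only, whose regret on every reward sequence is
$$O\!\left(N^2\sqrt{KT}\,\log^{3/2}K\right).$$

If all rewards are positive, a player's own reward reveals collisions. So Theorem 2 applies under the feedback of [5]. Both theorems extend to an unknown horizon by restarting at powers of two, with a new seed at each restart in Theorem 1.

Giving zero rewards to all players but one shows that regret $\Omega(\sqrt{KT})$ is unavoidable for $T\ge K\ge2$ [3]. Thus Theorem 1 is optimal in $T$ up to logarithms, and Theorem 2 is optimal in $T$ up to a constant. The idle action in Theorem 1 is necessary.

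**Proposition 3.** With neither collision information nor idling, every strategy has regret at least $T/K$ on some instance, even with unlimited shared randomness.

*Proof.* Give zero rewards to all players except player 1. Player 2 then observes only zeros, so the law of its actions does not depend on player 1's rewards. It plays some arm $i$ at least $T/K$ times in expectation. Give player 1 reward $1$ on arm $i$ and $0$ elsewhere. ∎

### 1.4 Ideas

Gan [9] signals through randomly hashed collisions and measures delay in reward instead of time. We use both devices. When rewards are identical for all players, an adversary that blocks messages with zero rewards also removes the regret.

That argument fails here. One player may get zero on every arm, and hence hear nothing, while the others earn a great deal. The team cannot wait for that player, and no fixed player can act as coordinator. The proof of Theorem 1 overcomes this in two steps.

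**A controller that no player runs (Section 3).** For any *resolution* $D$, the players can simulate a central controller. Up to polynomial factors, this costs $D$ per change of policy and $1/D$ per round. A back-off rule stops players with outdated information from doing much harm.

**Paying for changes with negative regret (Section 4).** These costs suggest regret $\sqrt{DT}+T/D$, which is at best $T^{2/3}$. However, a learner at resolution $\sqrt T$ needs to change its policy only after the rewards have shown a large trend. A second controller bets on trends, at a random time scale and a random resolution. Its expected winnings telescope over the scales and pay for all the changes.

The second step is related in spirit to prediction without loss [11] and to randomized multilevel estimators [13].

## 2. Preliminaries

Put $d=NK$ and $L=\lceil\log_2(dT)\rceil$. All constants in $O(\cdot)$ are absolute.

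For an interval of rounds $I=(a,b]$, write $R_I=\sum_{t\in I}r_t\in\mathbb R^d$. A *block* of scale $k\in\{0,\dots,L-1\}$ is an interval $(s,s+2^k]$ with $2^k\mid s$. Every interval in $(0,T]$ is a disjoint union of at most $2L$ blocks.

Let $P$ be the convex hull of the matchings. It consists of the nonnegative $N\times K$ matrices whose row and column sums are at most $1$.

**Binary rewards suffice.** A player who receives $y$ can privately replace it by a Bernoulli$(y)$ bit. This amounts to playing on a random binary instance, fixed in advance, with mean $r$. The expected reward is unchanged and the expected optimum does not decrease. We therefore assume $r_t(e)\in\{0,1\}$.

**Short seeds suffice** (Newman's argument [12], also used in [8, 9]). Take a strategy with unlimited shared randomness, and sample $O(dN^2T^3)$ independent values of that randomness. There are $2^{dT}$ binary instances. By Hoeffding's inequality and a union bound, some such sample has average regret within $1$ of the strategy's regret on every instance. Fix this sample as part of the strategy. The players then need to share only a uniform index into it, which has $O(L)$ bits.

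## 3. Simulating a central controller

Shared fair coins assign each round to *lane 1* or *lane 2*. The lanes have real resolutions $D_1\ge D_2\ge1$. Each lane has *work rounds*, used to collect reward, and *service rounds*, used to signal.

For each lane and arm $i$, player $n$ keeps a *counter* of the reward it has collected on $i$ in that lane's work rounds. A counter $C$ in a lane of resolution $D$ *rings* whenever $\lfloor C/D\rfloor$ increases.

A *controller* is a deterministic automaton whose state is a list of at most $4d$ integers in $\{0,\dots,T\}$. Its input in each round is the set of counters that rang. Its state $Z_{t-1}$ after round $t-1$ determines a *policy* $x_t\in P$. The controller of lane 1 sees the rings of lane 1. The controller of lane 2 sees the rings of both lanes.

**Proposition 4.** There is a number $\Gamma$, depending only on $N,K,T$, with $d\le\Gamma=O(Nd^3L^3)$, such that for all controllers and resolutions there is a strategy with the following properties.

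For each lane, with probability at least $1-1/T$, the following holds for every interval $I$ on which the lane's policy is a constant $x$. Write $D$ for the lane's resolution and $c_I(e)$ for the number of rings of its counter $e$ during $I$.

* **(a)** For every edge $e$, $\ \bigl|2Dc_I(e)-x(e)R_I(e)\bigr|\le\frac{\Gamma}{d}\bigl(D+|I|/D\bigr)$.
* **(b)** The reward collected in the lane during $I$ is at least $\frac12\langle x,R_I\rangle-\Gamma\bigl(D+|I|/D\bigr)$.

Moreover, the execution of lane 1 does not depend on the controller or resolution of lane 2.

The rest of this section proves the proposition. Each lane runs its own copy of the protocol below, with its own variables and random labels. This gives the last assertion.

Fix a lane, and let $A=c_0Nd^2L^3$ for a large absolute constant $c_0$. We will take $\Gamma$ to be a large constant multiple of $dA$. If $D<A$, let everyone idle in this lane. Then (a) and (b) hold trivially. So assume $D\ge A$.

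### 3.1 The protocol

**Slots.** Let $q=1/(d+1)$ and $p_\sigma=q(1-q)^{\sigma-1}$ for $\sigma\ge1$. By Carathéodory's theorem, every $x\in P$ equals $qM+(1-q)x'$ for some matching $M$ and some $x'\in P$. Iterating, we fix for each $x$ a representation
$$x=\sum_{\sigma\ge1}p_\sigma M_\sigma(x).$$
The weights $p_\sigma$ do not depend on $x$.

**Labels.** Each round $t$ has the following independent shared labels:

* a flag, which is *service* with probability $A/D$ and *work* otherwise;
* a *slot* $\sigma_t$ with law $(p_\sigma)$, and a uniform number $U_t\in[0,1]$;
* a uniformly chosen *listener*, *speaker* (different from the listener), arm, and scale;
* a uniformly random function $\phi_t:\{0,1\}^{7dL}\to\{0,1\}$.

**Messages.** Player $n$ stores a time $s_n$, initially $0$, and its copy of $Z_{s_n}$. Its *message* $\omega_n(s)$ consists of the following data at the end of round $s$:

* the time $s_n$ and its copy of $Z_{s_n}$;
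* the last two ring times of each of its counters that the controller sees.

This fits in $7dL$ bits. Players remember their past messages.

**Service rounds.** Let $t$ be a service round of the lane, with listener $n$, speaker $m$, arm $i$ and scale $k$. Let $(s,s+2^k]$ be the block of scale $k$ containing $t$. The listener plays $i$. The speaker plays $i$ if $\phi_t(\omega_m(s))=1$ and idles otherwise. All other players idle.

For each block and speaker, the listener keeps a list of candidate messages, initially all words. If it receives reward $1$, it deletes from the relevant list every word $\omega'$ with $\phi_t(\omega')=1$. The true message is never deleted.

Player $n$ *reads* a block in the first round in which all its $N-1$ lists for that block are singletons. If the block's left endpoint $s$ exceeds $s_n$, the player updates as follows. It takes the latest controller state among the $N$ messages $\omega_m(s)$. It runs the controller from that state to time $s$, using the listed ring times. It stores the result and sets $s_n=s$.

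**Work rounds.** For each slot $\sigma$, player $n$ keeps a time stamp $z_{n,\sigma}$, initially $0$. The stamp is reset to the current round whenever the player reads any block, or collects reward in a work round with slot $\sigma$.

In a work round $t$ with slot $\sigma$, the player looks up its arm in $M_\sigma(x_{s_n+1})$, using its copy of $Z_{s_n}$. It plays that arm if it has one and
$$U_t\le\frac{D}{t-z_{n,\sigma}}.\tag{1}$$
Otherwise it idles. All players use the same $U_t$.

### 3.2 The good event

An *$(e,\sigma)$-opportunity* is a work round $t$ of the lane with $\sigma_t=\sigma$ and $r_t(e)=1$. Let $\mu_n(I)=\sum_iR_I(n,i)$ and $S=6(d+1)L$.

With probability at least $1-1/T$, the following hold for all intervals $I$, edges $e$ and slots $\sigma\le S$.

* **(G1)** No round has a slot larger than $S$. The interval $I$ contains $O(A|I|/D+L)$ service rounds.
* **(G2)** The number of the lane's rounds $t\in I$ with $\sigma_t=\sigma$ and $r_t(e)=1$ is $\frac12p_\sigma R_I(e)\pm O(\sqrt{L|I|})$.
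* **(G3)** For every $t_0$, only $O(DL)$ rounds $t>t_0$ have $U_t\le D/(t-t_0)$.
* **(G4)** For every integer $\ell\in(D,T]$: if no $(e,\sigma)$-opportunity in $I$ has $D/(2\ell)<U_t\le D/\ell$, then $I$ contains only $O(L\ell/D)$ such opportunities.
* **(G5)** Let $n\ne m$, let $\omega\ne\omega'$ be words, and let $B\subseteq(0,T]$ be a block with $\mu_n(B)\ge D/(2L)$. Then $B$ contains a service round $t$ of the lane with listener $n$, speaker $m$, the scale of $B$, and an arm $i$ such that $r_t(n,i)=1$, $\phi_t(\omega)=0$ and $\phi_t(\omega')=1$.

Properties (G1)–(G3) follow from $(1-q)^S\le e^{-6L}$, the Chernoff and Hoeffding inequalities, and union bounds.

For (G4), the opportunities are independent of the numbers $U_t$. So $j$ given opportunities all avoid the stated range with probability at most $e^{-jD/(2\ell)}$, and a union bound applies.

For (G5), the rounds of $B$ qualify independently. Their probabilities of qualifying sum to at least
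$$\frac12\cdot\frac AD\cdot\frac{\mu_n(B)}{N^2KL}\cdot\frac14\ \ge\ \frac{c_0dL}{16}.$$
There are $e^{O(dL)}$ choices of $(n,m,\omega,\omega',B)$, so a large $c_0$ suffices.

These properties concern only the labels and the fixed rewards. From now on we assume them, and the argument is deterministic.

### 3.3 The copies are correct

If $\mu_n(I)\ge D$, some block inside $I$ has $\mu_n\ge D/(2L)$. By (G5), all false candidates for that block are deleted. Hence:

> **(R)** If $\mu_n(I)\ge D$, then during $I$ player $n$ reads a block contained in $I$.

**Lemma 5.** Every stored copy of a controller state is correct.

*Proof.* At the end of any round $s$, we have $\mu_m((s_m+1,s])<D$ for every player $m$. Otherwise (R) would have increased $s_m$.

Every counter seen by the controller has resolution at least $D$. So each such counter of player $m$ rang at most once in $(s_m+1,s]$, and at most twice in $(s_m,s]$. The messages $\omega_m(s)$ therefore list all rings in $(\max_m s_m,\,s]$.

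A player who starts from a correct state at time $\max_m s_m$ thus computes $Z_s$ correctly. The lemma follows by induction on time. ∎

### 3.4 Few opportunities are missed

Fix an interval $I=(a,b]$ on which the policy equals $x$. Call a player *stale* in a round of $I$ if $s_n<a$ at the start of that round, and *fresh* otherwise. Fresh players use the policy $x$.

By (R), a player's stale rounds form an initial part of $I$ in which each of its edges has total reward at most $D+1\le2D$. This part may nevertheless be very long.

**Lemma 6.** If $e=(n,i)\in M_\sigma(x)$, then player $n$ collects reward on arm $i$ in all but $O(NL^2D+L|I|/D)$ of the $(e,\sigma)$-opportunities in $I$.

*Proof.* A block read by a stale player during $I$ either makes that player fresh or contains round $a$. At most $L$ blocks contain round $a$. So stale players make at most $N(L+1)$ reads during $I$.

Cut $I$ after each of these reads. On each resulting piece $J$, every player uses a fixed policy. It suffices to show that $O(DL+L|J|/D)$ opportunities are missed in $J$.

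We will use the following consequence of (R):

> **(∗)** An interval in which $n$ does not read, except possibly in the last round, contains at most $2D$ opportunities.

Let $t_0$ be the first round of $J$ in which $n$ reads. By (∗), we may discard $J$ up to and including $t_0$, or all of $J$ if there is no such round. If anything remains, then $n$ is fresh, since otherwise $J$ would have ended at $t_0$.

Call $m\ne n$ a *rival* if its policy on $J$ assigns it arm $i$ in slot $\sigma$. Rivals are stale, so they do not read before the last round of $J$. Just after round $t_0$, every rival satisfies
$$z_{m,\sigma}\le t_0\le z_{n,\sigma}.$$
These inequalities persist through $J$. Indeed, by (1), whenever a rival plays in slot $\sigma$, so does $n$. The rival then receives $0$, and its stamp is not reset. Consequently,
$$\text{a rival plays in slot }\sigma\text{ at time }t>t_0\text{ only if }U_t\le D/(t-t_0).\tag{2}$$

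Cut the rest of $J$ after each reset of $z_{n,\sigma}$. This gives *gaps* $(z,z+\ell]$, during which $z_{n,\sigma}=z$. In a work round of such a gap with slot $\sigma$, player $n$ plays $i$ whenever $U_t\le D/\ell$. There are three kinds of gap.

1. **$\ell\le D$.** Player $n$ always plays, so it misses an opportunity only if a rival plays. By (2) and (G3), all these gaps together contain $O(DL)$ misses.

2. **$\ell>D$ and $\ell>(z-t_0)/2$.** Such a gap multiplies the time elapsed since $t_0$ by more than $3/2$. There are $O(L)$ of them, and by (∗) they contain $O(DL)$ opportunities in total.

3. **$D<\ell\le(z-t_0)/2$.** By (2), rivals play only if $U_t\le D/(2\ell)$. An opportunity with $D/(2\ell)<U_t\le D/\ell$ is therefore collected, which ends the gap. Applying (G4) to the gap without its last round shows that the gap contains $O(L\ell/D)$ opportunities. These bounds sum to $O(L|J|/D)$. ∎

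*Proof of Proposition 4.* Let $X(e)$ be the number of $(e,\sigma)$-opportunities in $I$, summed over the slots $\sigma\le S$ with $e\in M_\sigma(x)$. By (G1) and (G2),
$$\bigl|X(e)-\tfrac12x(e)R_I(e)\bigr|=O\bigl(S\sqrt{L|I|}+A|I|/D+L\bigr).$$

Let $C_I(e)$ be the increase of counter $e$ during $I$. Every reward counted while its owner is fresh is also counted in $X(e)$, so $C_I(e)\le X(e)+2D$. Lemma 6 gives
$$C_I(e)\ge X(e)-S\cdot O(NL^2D+L|I|/D).$$
Since $\sqrt{|I|}\le D+|I|/D$, we conclude that
$$\bigl|C_I(e)-\tfrac12x(e)R_I(e)\bigr|=O(A)\,(D+|I|/D).$$
Summing over $e$ gives (b). The bound $|Dc_I(e)-C_I(e)|\le D$ gives (a). ∎

## 4. Proof of Theorem 1

Set
$$\varepsilon=\frac1{1000L},\qquad D_1=\sqrt T,\qquad\beta=2\Gamma\sqrt T,\qquad W=\frac\beta\varepsilon,\qquad\eta=\frac\varepsilon W.$$
Let $\mathcal G_j$ be the event that (a) and (b) hold for lane $j$.

### 4.1 Local norms

We use the barrier method of [1]. Let $a_j(x)\ge0$ be the $d+N+K\le3d$ inequalities defining $P$, so each $a_j$ is a coordinate, a row slack or a column slack. Put $\Psi=-\sum_j\ln a_j\ge0$.

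For $x$ in the interior of $P$, let $H_x=\nabla^2\Psi(x)$, and define
$$(v,w)_x=v^\top H_x^{-1}w,\qquad\|v\|_x^2=(v,v)_x.$$
Since $H_x\succeq\operatorname{diag}(x(e)^{-2})$, we have
$$\|v\|_x\le\sum_ex(e)|v(e)|,\qquad\text{and in particular }\|r_t\|_x\le N.\tag{3}$$

For a point $y$, put $u_j=a_j(y)/a_j(x)-1$. Then $(y-x)^\top H_x(y-x)=\sum_ju_j^2$. If this sum is at most $1$, every $a_j(y)$ is nonnegative. Thus
$$\|f\|_x\le1\ \Longrightarrow\ x+H_x^{-1}f\in P.\tag{4}$$

Let $\Phi(G)=\max_x\{\langle G,x\rangle-\Psi(x)/\eta\}$, with maximizer $x(G)$. If $x=x(G)$ and $\eta\|g\|_x\le1/4$, then
$$\Phi(G+g)\le\Phi(G)+\langle g,x\rangle+\eta\|g\|_x^2.\tag{5}$$
To prove this, let $\rho^2=\sum_ju_j^2$. The Bregman divergence of $\Psi$ between $y$ and $x$ is
$$\sum_j\bigl(u_j-\ln(1+u_j)\bigr)\ge\frac{\rho^2}{2+2\rho}\ge\frac{\min(\rho,\rho^2)}4.$$
Since $\eta G=\nabla\Psi(x)$, it follows that
$$\Phi(G+g)-\Phi(G)-\langle g,x\rangle\le\sup_{\rho\ge0}\Bigl\{\|g\|_x\rho-\frac{\min(\rho,\rho^2)}{4\eta}\Bigr\}\le\eta\|g\|_x^2.$$

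Finally, suppose a lane has a constant interior policy $x$ on $I$. Its controller can form the estimate $\hat R_I(e)=2Dc_I(e)/x(e)$. By (a) and (3),
$$\|\hat R_I-R_I\|_x\le\Gamma(D+|I|/D).\tag{6}$$
In lane 1, the right side is at most $\beta$.

### 4.2 Lane 1: a learner that moves only after a trend

The controller keeps an integer vector $G$, initially $0$, and works in *epochs*. Throughout an epoch it uses the policy $x=x(G)$.

Let $I$ be the part of the current epoch played so far. The epoch ends as soon as $\|\hat R_I\|_x\ge W/3$, or at time $T$. The controller then adds to $G$ the optimistic estimate
$$g_I(e)=\min\Bigl\{|I|,\ \Bigl\lfloor\hat R_I(e)+\frac{\beta}{d\,x(e)}\Bigr\rfloor\Bigr\}.$$
Its state consists of $G$, $c_I$ and $|I|$, which are $2d+1$ integers in $\{0,\dots,T\}$.

Let $\kappa$ be the number of epochs, let $x_I$ be the policy of epoch $I$, and put $V=\sum_I\langle x_I,R_I\rangle$.

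**Lemma 7.** On $\mathcal G_1$:

1. Every subinterval $J$ of an epoch $I$ has $\|R_J\|_{x_I}\le W$.
2. Every epoch $I$ except possibly the last has $\|R_I\|_{x_I}\ge W/4$.
3. $V\ge\mathrm{OPT}-3\beta\kappa-O(dL/\eta)$.

*Proof.* A prefix of an epoch, with its last round removed, has not triggered the stopping rule. By (3) and (6), the reward vector of every prefix therefore has norm at most $W/3+\beta+N\le W/2$. This gives item 1. Item 2 follows from $W/3-\beta\ge W/4$.

Since $R_I(e)$ is an integer that is at most $|I|$, property (a) gives
$$0\le x_I(e)\bigl(g_I(e)-R_I(e)\bigr)\le2\beta/d.$$
Hence $\langle g_I,x_I\rangle\le\langle R_I,x_I\rangle+2\beta$ and $\|g_I\|_{x_I}\le W/2+2\beta\le W$.

We have $\eta W=\varepsilon$ and $\eta W^2=\beta$. Summing (5) over the epochs and using $\Phi(0)\le0$ gives
$$\Phi\Bigl(\sum_Ig_I\Bigr)\le V+3\beta\kappa.$$

For an optimal matching $M$, let $y=(1-1/T)M+\mathbf 1/(2dT)$. Every $a_j(y)$ is at least $1/(2dT)$, so $\Psi(y)=O(dL)$. Since $g_I\ge R_I$, we also have $\langle\sum_Ig_I,y\rangle\ge\mathrm{OPT}-N$. Using $y$ in the definition of $\Phi$ proves item 3. ∎

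By (b), lane 1 collects at least $V/2-\beta\kappa$. The losses proportional to $\beta\kappa$ can be far larger than $\sqrt T$. Lane 2 will recover them.

### 4.3 Lane 2: betting on trends

Let $\lambda=1+1/L$. Once, at the start, the players draw two shared variables, independently of each other and of lane 1:

* a *level* $k\in\{0,\dots,L-1\}$, with probabilities $\pi_k\propto\lambda^{-k}$;
* a *threshold* $\tau$, uniform on $(0,W]$.

Let $\tau_k=2\Gamma2^{k/2}/\varepsilon$. If $\tau<\tau_k$, lane 2 has resolution $D_2=D_1$ and simply copies the policy of lane 1.

If $\tau\ge\tau_k$, its resolution is
$$D_2=\frac{\varepsilon\tau}{2\Gamma}\in[2^{k/2},D_1].$$
Split each epoch, from its start, into *segments* of length $2^k$, the last possibly shorter. Pair the first segment with the second, the third with the fourth, and so on.

Lane 2 uses the epoch's policy $x$, with one exception. At the end of the left segment of a pair, let $\hat v$ be lane 2's estimate of that segment's reward vector. If $\|\hat v\|_x\ge\tau$, the controller *bets*: throughout the right segment it uses the policy
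$$x+H_x^{-1}f,\qquad f=\hat v/\|\hat v\|_x.$$
This policy lies in $P$ by (4). When there is no bet, put $f=0$.

The controller needs only the state of controller 1 and $d$ further ring counts. So Proposition 4 applies for every value of $(k,\tau)$.

### 4.4 The value of one pair

Work on $\mathcal G_1\cap\mathcal G_2$. For a pair, let $v$ and $w$ be the true reward vectors of its left and right segments. Norms and inner products are taken at the policy of the pair's epoch.

The horizon splits into at most $\kappa+2\cdot\#\{\text{bets}\}$ intervals on which lane 2 has a constant policy. We always have $\Gamma D_2\le\beta$, and $2\Gamma D_2=\varepsilon\tau$ whenever bets are possible. By (b), lane 2 collects at least
$$\frac V2-\beta\kappa-\frac{\Gamma T}{D_2}+\sum_{\text{pairs}}\Bigl[\tfrac12(f,w)-\varepsilon\tau\,\mathbf 1\{\text{bet}\}\Bigr].\tag{7}$$

We compare $f$ with the ideal bet $f^0_\tau$, defined as $v/\|v\|$ if $\tau\le\|v\|$ and as $0$ otherwise. Since $\|v\|\le W$ by Lemma 7,
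$$\int_0^Wf^0_\tau\,d\tau=v.$$

If $\tau\ge\tau_k$, then (6) gives $\|\hat v-v\|\le2\Gamma D_2=\varepsilon\tau$. This has two consequences.

* If $\tau\le\|v\|/(1+\varepsilon)$, a bet is placed, and $\|f-f_\tau^0\|\le2\|\hat v-v\|/\|v\|\le2\varepsilon$.
* If $\tau>\|v\|/(1-\varepsilon)$, no bet is placed, and $f=f^0_\tau=0$.

So in all cases $\|f-f^0_\tau\|\le\delta_\tau$, where
$$\delta_\tau=\mathbf 1\{\tau<\tau_k\}+2\varepsilon\,\mathbf 1\{\tau\le\|v\|\}+2\cdot\mathbf 1\Bigl\{\frac{\|v\|}{1+\varepsilon}<\tau\le\frac{\|v\|}{1-\varepsilon}\Bigr\}.$$
The bracket in (7) is therefore at least
$$h_\tau=\tfrac12(f^0_\tau,w)-\tfrac12\delta_\tau\|w\|-\varepsilon\tau\,\mathbf 1\{\tau\le2\|v\|\}.$$
This quantity does not involve lane 2's observations.

We have $\int_0^W\delta_\tau\,d\tau\le\tau_k+8\varepsilon\|v\|$. Hence
$$\begin{aligned}\int_0^Wh_\tau\,d\tau&\ge\tfrac12(v,w)-\tfrac12\tau_k\|w\|-4\varepsilon\|v\|\|w\|-2\varepsilon\|v\|^2\\&\ge\tfrac12(v,w)-4\varepsilon\bigl(\|v\|^2+\|w\|^2\bigr)-\tau_k^2/\varepsilon.\end{aligned}\tag{8}$$

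### 4.5 Telescoping over the levels

**Lemma 8.** Fix an execution of lane 1 satisfying $\mathcal G_1$. Then
$$\mathbb E_{k,\tau}\sum_{\text{pairs}}h_\tau\ \ge\ 5\beta(\kappa-1)-2/\eta.$$

*Proof.* For $0\le k\le L$, let $Q_k$ be the sum of $\|R_J\|^2$ over all level-$k$ segments $J$ of all epochs. Each level-$(k+1)$ segment is either the union of a level-$k$ pair or an unpaired level-$k$ segment. Thus
$$Q_{k+1}-Q_k=2\sum_{\text{level-}k\text{ pairs}}(v,w).$$

There are at most $T/2^k$ pairs at level $k$, and $\tau_k^2T/2^k=W^2$. Summing (8), and using $1+16\varepsilon\le\lambda$, gives
$$\int_0^W\sum_{\text{level-}k\text{ pairs}}h_\tau\,d\tau\ \ge\ \tfrac14(Q_{k+1}-\lambda Q_k)-W^2/\varepsilon.$$
The choice of $\pi$ makes the average over $k$ telescope:
$$\sum_{k=0}^{L-1}\pi_k(Q_{k+1}-\lambda Q_k)=\pi_{L-1}Q_L-\lambda\pi_0Q_0.$$

Level-$L$ segments are whole epochs, so Lemma 7 gives $Q_L\ge(\kappa-1)W^2/16$. By (3), $Q_0\le N^2T\le W^2$. Also $\pi_{L-1}\ge1/(3L)$ and $\lambda\pi_0\le2$. Dividing by $W$, we find that the expectation is at least
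$$\frac{(\kappa-1)W}{192L}-\frac{2W}\varepsilon.$$
The claim follows from $W=1000L\beta$ and $W/\varepsilon=1/\eta$. ∎

### 4.6 Conclusion

Add the rewards of the two lanes. On $\mathcal G_1\cap\mathcal G_2$, the total reward $Y$ is at least
$$F=V-2\beta\kappa-\frac{\Gamma T}{D_2}+\sum_{\text{pairs}}h_\tau.$$
The variable $F$ depends only on $(k,\tau)$ and on the execution of lane 1, and these are independent.

The remaining overhead is small on average:
$$\mathbb E_{k,\tau}\frac{\Gamma T}{D_2}\le\Gamma\sqrt T+\frac1W\int_1^W\frac{2\Gamma^2T}{\varepsilon\tau}\,d\tau=\frac\beta2(1+\ln W)=O(1/\eta).$$
Combine this with Lemmas 7 and 8. The terms in $\kappa$ cancel, and on $\mathcal G_1$ we get
$$\mathbb E_{k,\tau}F\ge\mathrm{OPT}-O(dL/\eta).$$

We always have $Y\ge0$ and, by (3), $F\le2NT$. Hence $Y\ge F\,\mathbf 1_{\mathcal G_1}-2NT\,\mathbf 1_{\mathcal G_2^c}$. Each $\mathcal G_j$ fails with probability at most $1/T$, so the regret is at most
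$$O(dL/\eta)+3N=O(d\,\Gamma L^3\sqrt T)=O(Nd^4L^6\sqrt T).$$
Section 2 reduces the shared randomness to $O(L)$ bits. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

With collision information, signalling is reliable and a shorter argument works. We use the randomly shifted grid of Kalai and Vempala [10]. As in [8], we keep the loss estimates independent of the randomness that makes the algorithm lazy.

We may assume $T\ge K\log K$, since otherwise the bound is trivial.

### 5.1 Initialization and alarms

First run musical chairs [14] for $\lceil K\ln(KT)\rceil$ rounds. Each player picks uniform arms until its first round without a collision, and then stays on that arm. An unsettled player settles with probability at least $1/K$ per round. So all players settle on distinct arms with probability at least $1-1/T$.

Next use the counting procedure of [7]. In step $t=1,\dots,2K$, the player settled on arm $i$ plays $i$ if $t\le2i$, and plays $t-i$ modulo $K$ otherwise. The players settled on $i<j$ collide exactly once, at step $i+j$, and no three players collide. Each player learns $N$ from its total number of collisions. It learns its rank from the number that occurred before it began to move.

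Now suppose all players know a matching that covers every player. One player sends another the bit $1$ by playing the receiver's arm, and sends $0$ by staying on its own. Disjoint pairs can do this simultaneously.

By passing bits up and then down a binomial tree, everyone learns the OR of $N$ private bits in a *frame* of $\Lambda=2\lceil\log_2N\rceil$ rounds. If all bits are $0$, nobody leaves the matching. A player who contributes a $1$ *raises an alarm*.

The player of rank 1 uses $O(L)$ frames to broadcast a seed. By Section 2, we may then assume unlimited shared randomness. The expected cost so far is $O(NKL)=O(N\sqrt{KT}\log K)$.

### 5.2 The algorithm

Divide the remaining time into $T'\le T/\Lambda$ frames, discarding fewer than $\Lambda$ rounds. Let $\ell_s(e)$ be one minus the average reward of edge $e$ in frame $s$.

For $G\in\mathbb R^d$, let $p_G(M)\propto e^{-\eta\langle G,M\rangle}$ be the exponential-weights law on matchings that cover all players, and let $x_G$ be its mean. In this section,
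$$\eta=(NdT')^{-1/2},\qquad h=1/(\eta N).$$
Since $e^2<8$,
$$\|G-G'\|_\infty\le h\ \Longrightarrow\ p_G\le8p_{G'}.\tag{9}$$

Draw a shared uniform vector $u\in[0,h)^d$. Each player privately maintains its own coordinates of a cumulative loss estimate $G$, initially $0$. Define two coordinatewise roundings,
$$G^1=h\lfloor G/h\rfloor,\qquad G^2=u+h\lfloor(G-u)/h\rfloor.$$

Each frame is independently assigned to lane 1 with probability $1/8$, and to lane 2 otherwise. All players keep public copies of $G^1$ and $G^2$.

**Announcements.** Every increase of a coordinate of $G^j$ by $h$ is announced separately, using only frames of lane $j$. When no announcement is in progress, any player with a waiting increase raises an alarm. The next $\lceil\log_2d\rceil$ frames of the lane determine, bit by bit, the largest index of an edge that was waiting. Everyone then adds $h$ to that coordinate of the public copy. A lane is *busy* while an announcement is waiting or in progress.

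**Play.** Using the public copies, the players draw a common matching for each frame. They draw it from $p_{G^1}$ in lane 1, and from
$$\tfrac17\bigl(8p_{G^2}-p_{G^1}\bigr)$$
in lane 2. By (9), the latter is a distribution when neither lane is busy. If it is not a distribution, they play a fixed matching.

**Updates.** The vector $G$ changes only in lane-1 frames that begin with lane 1 not busy. Every player recognizes such a frame by its end. Each played edge $e$ then receives the increment
$$\hat\ell_s(e)=8\ell_s(e)/x_{G^1}(e).$$
All other increments $\hat\ell_s(e)$ are zero.

### 5.3 Analysis

Below, $G$, $G^1$ and $G^2$ denote values at the start of frame $s$. Let $b_s$ indicate that lane 1 is then not busy. Conditional on the past and on $u$,
$$\mathbb E\,\hat\ell_s=b_s\ell_s,\qquad\mathbb E\,\hat\ell_s(e)^2\le8/x_{G^1}(e).$$

In particular, each final coordinate of $G$ has mean at most $T'$. The expected number of announcements is therefore at most $d(2T'/h+1)$. Each announcement uses $O(\log K)$ frames of its lane, and each frame belongs to a given lane with probability at least $1/8$. So the frames in which some lane is busy have total expected loss
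$$O\bigl(Nd(\eta NT'+1)\log K\bigr).\tag{10}$$

When neither lane is busy, the mixture of the two lanes is exactly $p_{G^2}$. The expected loss in those frames is thus at most $\sum_s\mathbb E[b_s\langle x_{G^2},\ell_s\rangle]$.

Lane 1 never uses $u$, so $(G,b_s)$ is independent of $u$. For fixed $G$, the vector $G^2$ has the same law as $G-u$. Hence
$$\mathbb E\bigl[b_s\langle x_{G^2},\ell_s\rangle\bigr]=\mathbb E\bigl[b_s\langle x_{G-u},\ell_s\rangle\bigr]=\mathbb E\langle x_{G-u},\hat\ell_s\rangle.$$

For fixed $u$, the laws $p_{G-u}$ are the iterates of exponential weights on the nonnegative losses $\hat\ell_s$. Their prior gives each matching probability at least $e^{-1}K^{-N}$. Apply the standard second-order bound for exponential weights, together with $\langle M,\hat\ell_s\rangle^2\le N\sum_{e\in M}\hat\ell_s(e)^2$. For every matching $M$ covering all players, this gives
$$\sum_s\langle x_{G-u}-M,\hat\ell_s\rangle\le\frac{1+N\ln K}\eta+\frac{\eta N}2\sum_{s,e}x_{G-u}(e)\,\hat\ell_s(e)^2.$$

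By (9), $x_{G-u}\le8x_{G^1}$, so the last term has expectation at most $32\eta NdT'$. Also $\mathbb E\langle M,\hat\ell_s\rangle\le\langle M,\ell_s\rangle$. Since $N\le K$ and rewards are nonnegative, some optimal matching covers all players.

Adding (10) and multiplying by the frame length, the regret after initialization is
$$O\Bigl(\Lambda\log K\,\bigl(N/\eta+\eta N^2dT'+Nd\bigr)\Bigr)=O\bigl(N^2\sqrt{KT}\log^{3/2}K\bigr).\qquad∎$$

## 6. What remains open

Theorem 1 uses a shared seed, which Gan [9] does not need when all players have the same rewards. We do not know whether it can be removed for player-dependent rewards. We have not optimized the polynomial and logarithmic factors in Theorem 1. Both theorems bound expected regret, and we make no claim of computational efficiency.
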